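\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cbar}{\hat{\mathbb C}}
\newcommand{\J}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BD}{\overline{\mathrm{BD}}}

\begin{document}

\title[Fiber dimensions without thermodynamic formalism]
{Irregularity of fiber dimensions without thermodynamic formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer, Skorulski and Urba\'nski found a family of hyperbolic non-autonomous
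quadratic polynomials whose Julia sets have Hausdorff and packing dimensions
that are nowhere differentiable in the parameter, and that differ on an open
dense set. We give a short elementary proof. It consists of one estimate for
the distance between two points, followed by Baire's theorem, and needs no
formula for either dimension. We also give short independent proofs of their
criterion for holomorphic stability and of their continuity theorem, the
latter with Lipschitz in place of H\"older continuity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF=\{f_\tau\,;\ \tau\in\Lambda_0\}$ be a holomorphic family of rational
maps of degree $d\ge2$ over a domain $\Lambda_0\subset\C^p$. Each sequence
$\la=(\la_1,\la_2,\dots)\in\Lambda_0^\N$ defines a \emph{non-autonomous} system
\[
f_\la^n=f_{\la_n}\circ\dots\circ f_{\la_1},\qquad n\ge1 .
\]
Its Julia set $\J_\la$ consists of the points near which $(f^n_\la)_n$ fails to
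be normal. Our subject is the dependence on $\la$ of the Hausdorff dimension
$\HD(\J_\la)$ and of the packing dimension $\PD(\J_\la)$.

For a single hyperbolic map, the dimension is the zero of a pressure function
(Bowen \cite{Bow79}) and is real analytic in the parameter (Ruelle
\cite{Ru82}). Rugh \cite{Rug08} extended analyticity to random repellers. Mayer,
Skorulski and Urba\'nski \cite{MSU13} discovered that, for non-autonomous
systems, stability and continuity survive but differentiability does not. We
reprove the four theorems of their introduction, using no result of their
paper. The first is a criterion for stability. Here $\sg$ is the shift, and the
other terms are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:stab}
Let $\Lambda\subset\Lambda_0^\N$ be a complex Banach manifold and
$\eta\in\Lambda$. Assume that the sets $\J_{\sg^n\eta}$, $n\ge 0$, are perfect
and that $f_\la$ is topologically exact for all $\la$ near $\eta$. Then
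$f_\eta$ is holomorphically stable if and only if, on some neighborhood $V$ of
$\eta$, there are holomorphic maps $\al^n_1,\al^n_2,\al^n_3:V\to\cbar$,
$n\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] For $\la\in V$, the $\al_i^n(\la)$ are three distinct points of
$\J_{\sg^n\la}$.
\item[(b)] For $\la\in V$ and $n\ge1$, none of them is a critical value of
$f^n_\la$.
\item[(c)] A relation $\al_i^{n+k}(\la)=f^k_{\sg^n\la}(\al_j^n(\la))$ that holds
at one point of $V$ holds throughout $V$.
\end{enumerate}
\end{thm}

The second theorem is stated in \cite{MSU13} with a H\"older exponent that tends
to $1$ at the base point. A direct argument gives the exponent $1$.

\begin{thm}\label{thm:lip}
If $\eta\in l^\infty(\Lambda_0)$ is uniformly hyperbolic, then the Hausdorff,
packing, upper box and lower box dimensions of $\J_\la$ are Lipschitz functions
of $\la$ on a neighborhood of $\eta$ in $l^\infty(\Lambda_0)$.
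\end{thm}

Our main concern is the irregularity theorem, together with its companion on
the gap between the two dimensions.

\begin{thm}\label{thm:irr}
Let
\[
f_\tau(z)=\frac\tau2(z^2-1)+1,\qquad
\Lambda=\Big\{\la\in l^\infty\,;\ \inf_k|\la_k|>40\Big\}.
\]
Every $\la\in\Lambda$ is uniformly hyperbolic, and neither
$\la\mapsto\HD(\J_\la)$ nor $\la\mapsto\PD(\J_\la)$ has a point of
differentiability in $\Lambda$.
\end{thm}

\begin{thm}\label{thm:gap}
For the same family, $\{\la\in\Lambda\,;\ \HD(\J_\la)<\PD(\J_\la)\}$ is open and
dense in $\Lambda$.
\end{thm}

The proof of these two results in \cite{MSU13} constructs holomorphic motions
and conformal measures, estimates transfer operators, establishes Bowen's
formula for a lower and an upper pressure, and then perturbs the pressures. We
know of no other proof. Bowen's formula for the Hausdorff dimension is also
available from the theory of Rempe-Gillen and Urba\'nski \cite{RU16}, but quoting
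it only moves that part of the work elsewhere. Ransford and Younsi \cite{RY26}
recently exhibited similar corners for a holomorphic motion of Cantor sets
whose dimensions can be computed explicitly.

Our observation is that the dimensions need not be computed at all. Replacing
$\eta$ by $e^x\eta$, $x>0$, moves the Julia set by a map that is H\"older with
exponent $1+\kappa x>1$, so both dimensions drop at a linear rate. Likewise they
rise when $\eta$ is replaced by $e^{-x}\eta$. Now consider
$(e^{xs_k}\eta_k)_k$ with signs $s_k=\pm1$. For a Baire generic choice of signs,
the Hausdorff dimension is at most that of $e^{|x|}\eta$ and the packing
dimension is at least that of $e^{-|x|}\eta$. Both functions therefore have a
corner at $x=0$.

These curves of parameters come from \cite{MSU13}, as does the idea that the
points of $\J_\la$ move too slowly to offset the change of $\la$. The principle
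that a generic sequence minimizes Hausdorff dimension and maximizes packing
dimension is due to Fraser \cite{Fr15}, for sequences drawn from finitely many
iterated function systems. We prove the version we need in
Lemma~\ref{lem:baire}.

Sections \ref{sec:stab}, \ref{sec:hyp} and \ref{sec:irr} are independent of one
another, and the last contains the whole proof of Theorems \ref{thm:irr} and
\ref{thm:gap}. For Theorem~\ref{thm:stab} we keep the idea of \cite{MSU13}, which
is to move the preimages of the points $\al_i^n$. Since these are dense in the
Julia sets, we can drop the M\"obius normalization, the rescaling lemma and the
auxiliary stability theorem used there. For Theorem~\ref{thm:lip} we use the
classical shadowing argument for expanding maps in place of critical orbits
and quasiconformal maps. Stability of hyperbolic polynomial sequences goes back
to Comerford \cite{Co08}.

\section{Non-autonomous maps and dimensions}\label{sec:prelim}

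\subsection{Dynamical notions}
We put $f^0_\la=\mathrm{id}$. Julia sets are compact, and they are non-empty
because $\deg f_\la^n\to\infty$. Directly from the definition,
\begin{equation}\label{eq:inv}
(f^n_\la)^{-1}(\J_{\sg^n\la})=\J_\la .
\end{equation}
The map $f_\la$ is \emph{topologically exact} if each open set $W$ meeting
$\J_\la$ satisfies $f^n_\la(W)\supset\J_{\sg^n\la}$ for some $n$, and hence for
all larger $n$.

When $\Lambda\subset\Lambda_0^\N$ is called a complex Banach manifold, it is
understood that the coordinates $\la\mapsto\la_k$ are holomorphic. A
\emph{holomorphic motion} of $E\subset\cbar$ over a neighborhood $V$ of $\eta$
is a family of injections $h_\la:E\to\cbar$, $\la\in V$, with
$h_\eta=\mathrm{id}$ and with $\la\mapsto h_\la(z)$ holomorphic for each $z$.

\begin{dfn}
The map $f_\eta$ is \emph{holomorphically stable} if the sets $\J_{\sg^n\eta}$,
$n\ge0$, admit holomorphic motions $h_{\la,n}$ over a common neighborhood of
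$\eta$ such that
\begin{equation}\label{eq:conj}
h_{\la,n}(\J_{\sg^n\eta})=\J_{\sg^n\la}
\quad\text{and}\quad
h_{\la,n+1}\circ f_{\eta_{n+1}}=f_{\la_{n+1}}\circ h_{\la,n}.
\end{equation}
\end{dfn}

Let $l^\infty(\Lambda_0)$ be the set of sequences that stay in a compact subset
of $\Lambda_0$, with the distance $\|\la-\mu\|=\sup_k|\la_k-\mu_k|$.

\begin{dfn}
A parameter $\eta\in l^\infty(\Lambda_0)$ is \emph{uniformly hyperbolic} if, for
some $c>0$ and $\gamma>1$, the spherical derivative of $f^n_{\sg^j\eta}$ is at
least $c\gamma^n$ on $\J_{\sg^j\eta}$ for all $j\ge0$ and $n\ge1$.
\end{dfn}

\subsection{Dimensions}
Write $\BD$ for the upper box dimension. We use the following textbook facts
about compact subsets of the plane or the sphere
\cite[Chapters 2 and 3]{Fa03}.
\begin{enumerate}
\item[(D1)] $\HD\le\PD\le\BD\le2$, and for each of these the dimension of a
finite union is the largest dimension of a piece.
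\item[(D2)] If $h$ is H\"older on $E$ with exponent $\beta>0$, then
$\beta\dim h(E)\le\dim E$ for the Hausdorff, packing and both box dimensions.
Exponents $\beta>1$ are allowed.
\item[(D3)] If $\BD(E\cap W)=\BD(E)$ for every open $W$ meeting $E$, then
$\PD(E)=\BD(E)$.
\end{enumerate}

\section{Stability and backward orbits}\label{sec:stab}

In this section we prove Theorem~\ref{thm:stab}. We need the basic
$\la$--Lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS83}; see \cite{Mi00,JM07} for
Banach parameter spaces.

\begin{thm}[$\la$--Lemma]
A holomorphic motion of $E\subset\cbar$ over a ball in a complex Banach space
extends to a holomorphic motion $h$ of $\overline E$ over that ball, and each
$h_\la$ is continuous.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that $f_\eta$ is stable. Being perfect, $\J_{\sg^n\eta}$ is infinite, so
it contains three distinct points $a^n_i$ that are not critical values of
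$f^n_\eta$. Put $\al_i^n(\la)=h_{\la,n}(a^n_i)$. Then (a) holds. The point
$a_i^n$ has $d^n$ distinct preimages under $f^n_\eta$, all in $\J_\eta$. The
injection $h_{\la,0}$ sends them to $d^n$ distinct preimages of $\al^n_i(\la)$
under $f^n_\la$, which gives (b). By \eqref{eq:conj} and injectivity, the
relation in (c) is equivalent to $a_i^{n+k}=f^k_{\sg^n\eta}(a^n_j)$, which does
not involve $\la$.

Conversely, assume (a)--(c). Shrink $V$ to a coordinate ball on which every
$f_\la$ is exact. For $n,k\ge0$ and $i\in\{1,2,3\}$ consider the equation
\begin{equation}\label{eq:pre}
f^k_{\sg^n\la}(z)=\al_i^{n+k}(\la).
\end{equation}
Critical values of $f^k_{\sg^n\la}$ are critical values of $f_\la^{n+k}$, so by
(b) there are $d^k$ simple solutions for each $\la\in V$. By the implicit
function theorem and simple connectivity, they are given by $d^k$ holomorphic
maps $V\to\cbar$ with disjoint graphs. Let $\cG_n$ be the set of all these maps,
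as $k$ and $i$ vary.

Suppose that $\ph,\psi\in\cG_n$ agree at one point, and that they belong to
$(k,i)$ and $(l,j)$ with $k\le l$. Then
$f^{l-k}_{\sg^{n+k}\la}(\al_i^{n+k}(\la))=\al_j^{n+l}(\la)$ at that point, and
by (c) on all of $V$. So $\ph$ solves the same equation as $\psi$, whence
$\ph=\psi$. It follows that
\[
h_{\la,n}(\ph(\eta))=\ph(\la),\qquad\ph\in\cG_n,
\]
defines a holomorphic motion.

For each $\la\in V$ the points $\ph(\la)$ lie in $\J_{\sg^n\la}$, by (a) and
\eqref{eq:inv}. Those with $k\ge1$ are dense there. Indeed, if an open set $W$
meets $\J_{\sg^n\la}$, then exactness applied to $(f^n_\la)^{-1}(W)$ gives
$\al_1^{n+k}(\la)\in f^k_{\sg^n\la}(W)$ for large $k$. By the $\la$--Lemma,
$h_{\la,n}$ therefore extends to a holomorphic motion that maps
$\J_{\sg^n\eta}$ continuously onto $\J_{\sg^n\la}$. Finally, if $k\ge1$, then
$\la\mapsto f_{\la_{n+1}}(\ph(\la))$ belongs to $\cG_{n+1}$. Thus the conjugacy
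relation in \eqref{eq:conj} holds on a dense set, and by continuity everywhere.
\end{proof}

\section{Hyperbolic systems and regularity of dimensions}\label{sec:hyp}

Here we prove Theorem~\ref{thm:lip}. Distances and disks in this section refer
to the chordal metric $\chi\le2$. Let $\eta$ be uniformly hyperbolic, fix
$N\ge2$ with $c\gamma^N\ge4$, and put
\[
F_{\la,j}=f^N_{\sg^{jN}\la},\qquad X_j=\J_{\sg^{jN}\eta},\qquad
Q_{\la,j}(a,b)=\frac{\chi(F_{\la,j}(a),F_{\la,j}(b))}{\chi(a,b)} .
\]
On the diagonal, $Q_{\la,j}$ is the spherical derivative. Near the diagonal it
is, in local coordinates, a smooth multiple of the modulus of a holomorphic
divided difference. The $N$ parameters involved stay in a compact set when
$\la$ lies in a small ball $V$ about $\eta$. Hence $F_{\la,j}(a)$ and
$Q_{\la,j}(a,b)$ are Lipschitz in $(\la,a,b)\in V\times\cbar^2$, with a constant
$C$ independent of $j$. Shrinking $V$, we find a small $\rho>0$ such that, with
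$\ep=\rho/10$, all $\la\in V$ and $j\ge0$ satisfy
$\chi(F_{\la,j},F_{\eta,j})\le\ep$ on $\cbar$ and
\begin{equation}\label{eq:exp}
Q_{\la,j}(a,b)\ge3\qquad\text{for } a,b\in\overline D(z,\rho),\ z\in X_j .
\end{equation}
The \emph{$\la$--orbit} of a point at time $j$ is its orbit under
$F_{\la,j},F_{\la,j+1},\dots$

\begin{lem}\label{lem:shadow}
For $\la\in V$ and $z\in X_j$ there is exactly one point $H_{\la,j}(z)$ whose
$\la$--orbit stays within distance $\ep$ of the $\eta$--orbit of $z$. The map
$H_{\la,0}$ is a bijection from $\J_\eta$ onto $\J_\la$.
\end{lem}

\begin{proof}
Since $F_{\la,j}$ is open, \eqref{eq:exp} gives
\[
F_{\la,j}\big(\overline D(z,\ep)\big)\supset D(F_{\la,j}(z),3\ep)\supset
\overline D(F_{\eta,j}(z),\ep).
\]
Existence follows by compactness. By \eqref{eq:exp}, two distinct orbits of the
same system cannot both stay within $\rho$ of the $\eta$--orbit of $z$. This
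gives uniqueness and, applied to $\eta$, injectivity. The graph of $H_{\la,j}$ is
closed, so $Y_j=H_{\la,j}(X_j)$ is compact. By uniqueness,
$F_{\la,j}\circ H_{\la,j}=H_{\la,j+1}\circ F_{\eta,j}$.

By \eqref{eq:inv} and \eqref{eq:exp}, a point of $X_{j+1}$ has $d^N\ge4$ preimages
in $X_j$, at mutual distances at least $\rho$. So a point of $Y_{j+1}$ has $d^N$
preimages in $Y_j$, at mutual distances at least $\rho-2\ep$, and it can have no
others. Thus $F_{\la,j}^{-1}(Y_{j+1})=Y_j$, and off $Y_0$ each $f_\la^{jN}$ omits
three uniformly separated values. By Montel's theorem and the equicontinuity of
the maps $f_{\la_k}$, the sequence $(f_\la^n)_n$ is normal off $Y_0$. On $Y_0$
the spherical derivative of $f_\la^{jN}$ is at least $3^j$. Hence $Y_0=\J_\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\la,\mu\in V$ and $t=\|\la-\mu\|$. Take distinct points of $\J_\eta$, with
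$\eta$--orbits $z_j,z_j'$. Let $a_j,a_j'$ be the $\la$--orbits and $b_j,b_j'$
the $\mu$--orbits given by Lemma~\ref{lem:shadow}. From \eqref{eq:exp} we get
$3\chi(a_j,b_j)\le\chi(a_{j+1},b_{j+1})+Ct$. Taking suprema gives
$\chi(a_j,b_j)\le Ct/2$, and likewise $\chi(a'_j,b'_j)\le Ct/2$.

Let $n$ be the first index with $\chi(z_n,z_n')\ge\rho/2$. Then
$\chi(a_n,a_n')\ge\rho/4$, and for $j<n$ the points $a_j,a'_j,b_j,b'_j$ lie in
$D(z_j,\rho)$. By \eqref{eq:exp} and the Lipschitz property of $Q$, we have
$\chi(a_0,a_0')\le2\cdot3^{-n}$ and
\[
\frac{\chi(b_0,b_0')}{\chi(a_0,a_0')}
=\frac{\chi(b_n,b_n')}{\chi(a_n,a_n')}
\prod_{j<n}\frac{Q_{\la,j}(a_j,a_j')}{Q_{\mu,j}(b_j,b_j')}
\le\frac8\rho\,3^{Ltn}
\le\frac8\rho\Big(\frac{2}{\chi(a_0,a_0')}\Big)^{Lt},
\]
where $L$ depends only on $C$. Shrink $V$ so that $Lt<1$. Then
$H_{\mu,0}\circ H_{\la,0}^{-1}$ is H\"older with exponent $1-Lt$. By (D2) and
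symmetry, $|\dim\J_\la-\dim\J_\mu|\le2Lt$.
\end{proof}

\section{Irregularity of dimensions}\label{sec:irr}

From now on $f_\tau$ and $\Lambda$ are as in Theorem~\ref{thm:irr}, and distances
are Euclidean.

\subsection{The Cantor sets}
Let $D=\{|z|\le2\}$ and $D_{\pm1}=\{|z\mp1|\le0.1\}$. For $|\tau|>40$ and
$w\in D$ we have $|2(w-1)/\tau|\le0.15$. So the two inverse branches
\[
g_\tau^{\pm1}(w)=\pm\sqrt{1+2(w-1)/\tau}
\]
map $D$ into $D_{\pm1}$. As $f_\tau'(z)=\tau z$, they are $\frac1{36}$--Lipschitz
on $D$. Hence, for $\la\in\Lambda$ and each sequence of signs
$\om=(\om_0,\om_1,\dots)$, exactly one point $\pi_\la(\om)$ satisfies
$f^k_\la(\pi_\la(\om))\in D_{\om_k}$ for all $k\ge0$. At these points the orbit
is bounded and $|(f_\la^n)'|\ge36^n$. Every other orbit leaves $D$ and then tends
to $\infty$ locally uniformly, because $|f_\tau(z)|>2|z|$ off $D$. Therefore
$\J_\la$ is the image of $\pi_\la$. The spherical and Euclidean metrics are
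comparable on $D$, so every $\la\in\Lambda$ is uniformly hyperbolic.

\begin{lem}\label{lem:tail}
Let $\la,\mu\in\Lambda$.
\begin{enumerate}
\item If $\la_k=\mu_k$ for $k\le n$, then $|\pi_\la-\pi_\mu|\le4\cdot36^{-n}$.
\item $\PD(\J_\la)=\BD(\J_\la)$. Neither this number nor $\HD(\J_\la)$ changes
when finitely many $\la_k$ are changed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=g_{\la_1}^{\om_0}\circ\dots\circ g_{\la_n}^{\om_{n-1}}$. In (1), both
$\pi_\la(\om)$ and $\pi_\mu(\om)$ lie in $g(D)$. For (2), note that $\J_\la$ is
the union of the $2^n$ bi-Lipschitz copies $g(\J_{\sg^n\la})$ of
$\J_{\sg^n\la}$, and that every open set meeting $\J_\la$ contains such a copy
for large $n$. Now apply (D1)--(D3).
\end{proof}

\subsection{Comparison of distances}
The next lemma is the only estimate we need.

\begin{lem}\label{lem:dist}
For $\la,\mu\in\Lambda$ put $\Delta=\sup_k|1/\la_k-1/\mu_k|$ and
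$q=e^{3\Delta}\sup_k|\la_k/\mu_k|$. Let $\om,\om'$ first differ at the index
$n\ge0$, and write $r_\la=|\pi_\la(\om)-\pi_\la(\om')|$. Then
\[
(2\|\la\|)^{-n}\le r_\la\le3e^{-n}\qquad\text{and}\qquad r_\mu\le2q^nr_\la .
\]
\end{lem}

\begin{proof}
Let $z_k,z_k'$ be the images of $\pi_\la(\om),\pi_\la(\om')$ under $f^k_\la$, and
let $m_k(\la)=(z_k+z_k')/2$. The identity
$f_\tau(z)-f_\tau(z')=\tau\,\frac{z+z'}2\,(z-z')$ gives
\begin{equation}\label{eq:prod}
r_\la=|z_n-z_n'|\ \prod_{k=1}^n|\la_k\,m_{k-1}(\la)|^{-1}.
\end{equation}
Here $1.8\le|z_n-z'_n|\le2.2$ and $0.9\le|m_{k-1}(\la)|\le1.1$, which proves the
first assertion.

With $w_k=f_\mu^k(\pi_\mu(\om))$, the formula for the inverse branches gives
\[
(z_{k-1}+w_{k-1})(z_{k-1}-w_{k-1})
=\frac{2(z_k-w_k)}{\la_k}+2(w_k-1)\Big(\frac1{\la_k}-\frac1{\mu_k}\Big).
\]
So $\delta=\sup_k|z_k-w_k|$ satisfies $1.8\,\delta\le\delta/20+4.2\,\Delta$, that
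is, $\delta\le2.4\,\Delta$. The same holds for $\om'$. Consequently
$|m_k(\la)/m_k(\mu)|\le1+2.4\,\Delta/0.9\le e^{3\Delta}$ for $k<n$. Dividing
\eqref{eq:prod} for $\mu$ by \eqref{eq:prod} for $\la$ proves the second
assertion.
\end{proof}

\begin{prop}\label{prop:dim}
Let $\dim$ be $\HD$ or $\PD$. Let $\la,\mu\in\Lambda$, $A\ge2\|\la\|$ and
$\kappa=1/(2\log A)$. Then
\begin{enumerate}
\item $\dim\J_\la>0$;
\item $|\dim\J_\la-\dim\J_\mu|\le2\|\la-\mu\|$;
\item $(1+\kappa x)\dim\J_{e^x\la}\le\dim\J_\la$ for all $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each part follows from Lemma~\ref{lem:dist} and (D2).

(1) The map $\pi_\la(\om)\mapsto\sum_k\om_k2^{-k}$ sends $\J_\la$ onto $[-2,2]$.
Since $r_\la\ge A^{-n}$, it is H\"older with exponent $\log2/\log A$.

(2) We may assume that $t=\|\la-\mu\|<1$. We have $\log q\le3t/1600+t/40\le t$,
so $r_\mu\le2e^{tn}r_\la\le6r_\la^{1-t}$. Applying (D2) to
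$\pi_\mu\circ\pi_\la^{-1}$ gives $(1-t)\dim\J_\mu\le\dim\J_\la$. Now exchange
$\la$ and $\mu$.

(3) For $\mu=e^x\la$ we have $\Delta\le x/40$, so $q\le e^{-x/2}=A^{-\kappa x}$.
Hence $r_\mu\le2(A^{-n})^{\kappa x}r_\la\le2r_\la^{1+\kappa x}$, and (D2) applies
again.
\end{proof}

\subsection{Generic signs}
Fix $\eta\in\Lambda$, and choose $x_0>0$ with $e^{-x_0}\eta\in\Lambda$. Give
$S=\{-1,1\}^\N$ its compact product topology. For $|x|<x_0$ and $s\in S$ put
\[
\la(x,s)=(e^{xs_k}\eta_k)_{k\ge1}\in\Lambda .
\]
The following lemma is our version of Fraser's principle \cite{Fr15}.

\begin{lem}\label{lem:baire}
Fix $|x|<x_0$, and let $a=\HD(\J_{e^{|x|}\eta})$ and $b=\PD(\J_{e^{-|x|}\eta})$.
Then
\[
\{s\,;\ \HD(\J_{\la(x,s)})\le a\}\qquad\text{and}\qquad
\{s\,;\ \PD(\J_{\la(x,s)})\ge b\}
\]
are dense $G_\delta$ subsets of $S$.
\end{lem}

\begin{proof}
Each set contains a constant sequence. By Lemma~\ref{lem:tail}(2) it contains
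every sequence that eventually agrees with that one, so it is dense.

Write $E=\J_{\la(x,s)}$. We have $\HD(E)\le a$ if and only if, for every $m\ge1$,
\begin{quote}
$E$ has a finite cover by open disks whose radii satisfy
$\sum_ir_i^{a+1/m}<1/m$.
\end{quote}
Since $\PD(E)=\BD(E)$, we have $\PD(E)\ge b$ if and only if, for every $m\ge1$,
\begin{quote}
for some $r\in(0,1/m)$, the set $E$ contains more than $r^{-b+1/m}$ points at
mutual distances greater than $r$.
\end{quote}
For fixed $m$, both conditions persist when the compact set $E$ is moved
slightly in the Hausdorff metric. By Lemma~\ref{lem:tail}(1) they define open
subsets of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Uniform hyperbolicity was checked above. By Baire's theorem, some $s\in S$ lies
in both sets of Lemma~\ref{lem:baire} for every rational $x\in(-x_0,x_0)$. Write
$\la(x)=\la(x,s)$. Apply Proposition~\ref{prop:dim}(3), with $A=2\|\eta\|$, to
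the parameters $\eta$ and $e^{-|x|}\eta$. This gives
\begin{equation}\label{eq:corner}
\HD(\J_{\la(x)})\le\frac{\HD(\J_\eta)}{1+\kappa|x|}
\qquad\text{and}\qquad
\PD(\J_{\la(x)})\ge(1+\kappa|x|)\,\PD(\J_\eta)
\end{equation}
for all rational $x\in(-x_0,x_0)$.

A function $u$ that is differentiable at $0$ satisfies
$u(x)+u(-x)-2u(0)=o(|x|)$. Both dimensions of $\J_\eta$ are positive, so
\eqref{eq:corner} rules this out for $u(x)=\HD(\J_{\la(x)})$ and for
$u(x)=\PD(\J_{\la(x)})$. Since $x\mapsto\la(x)$ is a smooth curve in $l^\infty$
with $\la(0)=\eta$, neither dimension is differentiable at $\eta$. By
Proposition~\ref{prop:dim}(2), even the derivative in the direction
$\la'(0)=(s_k\eta_k)_k$ fails to exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The set is open by Proposition~\ref{prop:dim}(2). For any $\eta\in\Lambda$ and
small rational $x\ne0$, \eqref{eq:corner} gives
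\[
\HD(\J_{\la(x)})<\HD(\J_\eta)\le\PD(\J_\eta)<\PD(\J_{\la(x)}).
\]
Letting $x\to0$ proves density.
\end{proof}

\end{document}
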